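\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Theorem}[Definition]{Theorem}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}

\begin{document}

\begin{center}
{\huge\bf Pairs of rational functions with prescribed poles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We consider curves of genus $g$ together with two rational functions whose pole orders at finitely many moving points are prescribed arbitrarily. The pairs which generate the function field are shown to form an irreducible variety, and we say exactly when it is non-empty. For a single pole, that is for Weierstra\ss\ points with two prescribed non-gaps, we determine all irreducible components of the space of pairs.
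\end{abstract}

\section*{Introduction}

Let $C$ be a smooth connected projective curve of genus $g$ over $\CC$, let $P_1,\dots,P_k$ be distinct points of $C$, and let $x$ be a rational function with polar divisor $\sum a_iP_i$. If $g$ and the $a_i$ are fixed, these data form an irreducible family. For simple poles this is the theorem of L\"uroth, Clebsch and Hurwitz, and the general case is due to Kluitmann [Kl] and Natanzon [Na]. For $k=1$ it says that the pointed curves with one prescribed non-gap form an irreducible locus (Arbarello [A]).

Does the same hold for two functions $x,y$ which generate the function field of $C$, with polar divisors $\sum a_iP_i$ and $\sum b_iP_i$?

If all $(a_i,b_i)$ are equal to $(1,1)$, this is Severi's problem on plane curves of given degree and genus, which was solved by Harris [Ha]. Zahariuc [Za] allowed tangency to a line, which covers the case that $a_i=b_i$ for all $i$. Tyomkin [Ty] treated Hirzebruch surfaces. Christ, He and Tyomkin [CHT] degenerated curves to rational ones for the $h$-transverse Newton polygons, whose sides have very special slopes, and Shevchishin [Sh] proved a local version of this degeneration. For $k=1$ one is dealing with Weierstra\ss\ points having two prescribed non-gaps. When the smaller one is the first non-gap, Coppens [Co] computed the dimension of the relevant components and decided when they exist. If zeros are prescribed as well as poles, irreducibility can fail [LT].

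We answer the question affirmatively for all pole orders (Theorem \ref{Main}). In toric language this is the Severi problem for the toric compactifications of the affine plane with arbitrary tangency at infinity, the order of contact at $P_i$ being $d_i:=\gcd(a_i,b_i)$. With $p:=\sum a_i$ and $q:=\sum b_i$ the family is non-empty exactly if $g$ does not exceed
$$
\delta:=(p-1)(q-1)-\sum_{i<j}\min(a_ib_j,a_jb_i)-\frac12\sum_i\big((a_i-1)(b_i-1)+d_i-1\big).
$$
For $k=1$ we also drop the condition that $x,y$ generate the function field. The further components then correspond to the common divisors $m\ge2$ of $p,q$ and the genera $\gamma$ occurring for the pole orders $p/m,q/m$ which satisfy
$$
g\ge(2m-1)\gamma+(m-1)\Big(\frac{p+q}m-1\Big)
$$
(Theorem \ref{Components}).

The plan of the proof is that of [Ha]: one lowers the genus by acquiring a node and finally uses the monodromy of the nodes of a rational curve. As in [CH] and [Va], we study the stable maps which appear in a hyperplane section. We do not, however, classify their parts at infinity. A dimension count shows that these parts are trees of rational curves and that the other components move freely (Section \ref{Node}). A node is produced on one of the latter, and it can be kept while the part at infinity is smoothed (Section \ref{Smoothing}). None of the earlier results on Severi's problem is needed.

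We first set up the spaces of pairs and compute their dimension.

\section{Pairs of type $\mu$}\label{Pairs}

A {\it type} is a sequence $\mu=((a_1,b_1),\dots,(a_k,b_k))$ of $k\ge1$ non-zero elements of $\mathbb N^2$. We set
$$
p:=\sum a_i,\qquad q:=\sum b_i,\qquad e:=p+q+k+g-1,
$$
and we allow $p=0$ or $q=0$. If $p,q>0$, we write $\delta(\mu)$ for the number $\delta$ of the introduction.

A {\it pair of type $\mu$ and genus $g$} consists of a pointed curve $(C,P_1,\dots,P_k)$ as above and functions $x,y$ with polar divisors $\sum a_iP_i$ and $\sum b_iP_i$. Its {\it degree} is $[\CC(C):\CC(x,y)]$. It is called {\it simple} if the degree is 1, and {\it immersed} if $dx$ and $dy$ have no common zero outside the $P_i$.

We regard a pair as a stable map $f=(x,y):C\to\PP^1\times\PP^1$ and set $D:=(\PP^1\times\PP^1)\setminus\Aff^2$. Stable maps of genus $g$ and degrees $p,q$ with $k$ marked points form a proper Deligne--Mumford stack $\overline M$ (see [FP]). It contains the locally closed substacks
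$$
V_g(\mu)\subset M_g(\mu)\subset N_g(\mu).
$$
Here $N_g(\mu)$ consists of the maps, from possibly nodal curves, with $x^*(\infty)=\sum a_iP_i$ and $y^*(\infty)=\sum b_iP_i$. Further $M_g(\mu)$ is the space of pairs and $V_g(\mu)$ that of simple pairs. All spaces carry their reduced structure, local statements refer to \'etale charts, and closures are taken in $\overline M$.

The divisor $f_*[C]$ depends algebraically on $f\in\overline M$. Let $F_f(X,Y)$ be its equation on $\Aff^2$, so that $\deg_XF_f\le q$ and $\deg_YF_f\le p$. For a pair of degree $m$ the divisor is $m$ times a prime divisor. Divisibility by $m$ is a closed condition. Hence the degree is upper semicontinuous, and $V_g(\mu)$ is open in $M_g(\mu)$.

\begin{Lemma}\label{Weight}
Give $X,Y$ relatively prime positive weights $u,v$. For $f\in M_g(\mu)$ the weighted degree of $F_f$ is
$$
h(\mu):=\sum_i\max(ub_i,va_i).
$$
\end{Lemma}

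\begin{proof}
For general $\alpha,\beta\in\CC$ consider the curve $\beta^uX^v=\alpha^vY^u$, which is parametrized by $s\mapsto(\alpha s^u,\beta s^v)$. Its intersection number with $F_f=0$ in $\Aff^2$ is the degree of $F_f(\alpha s^u,\beta s^v)$, that is the weighted degree of $F_f$. It is also the number of zeros of $\beta^ux^v-\alpha^vy^u$ on $C$. This function has a pole of order $\max(ub_i,va_i)$ at $P_i$ and no other poles.
\end{proof}

For a stable map set $A:=x^*\mathcal O(1)$ and $B:=y^*\mathcal O(1)$. If $f\in N_g(\mu)$, every first order deformation of the pointed curve gives an obstruction in $H^1(A)\oplus H^1(B)$ to extending $x$ and $y$. We call $f$ {\it regular} if the obstructions of the locally trivial deformations fill this space.

We shall use the following standard construction. Take a family of nodal curves over a smooth germ $(S,0)$ with line bundles $\mathcal A,\mathcal B$ extending $A,B$. There is a matrix $\varphi(s)$ with $\varphi(0)=0$ whose kernel and cokernel are $H^0$ and $H^1$ of $\mathcal A_s\oplus\mathcal B_s$. So the pairs of sections form the space
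$$
\mathcal N:=\{(s,\xi)\in S\times H^0(A\oplus B)\mid\varphi(s)\xi=0\},\leqno(1)
$$
which is defined by $h^1(A\oplus B)$ equations. Their derivative at $(0,\xi)$ in a direction tangent to $S$ is the obstruction to extending $\xi$ in that direction.

\begin{Proposition}\label{Local}
a) Every component of $M_g(\mu)$ has dimension at least $e$.

\noindent
b) At a regular point $N_g(\mu)$ is smooth, and this point lies in the closure of exactly one component of $M_g(\mu)$.

\noindent
c) Every component of $V_g(\mu)$ has dimension $e$, and its general member is immersed.
\end{Proposition}

\begin{proof}
Add $n$ marked points to make the pointed curve stable, and apply (1) to its versal deformation with $\mathcal A=\mathcal O(\sum a_iP_i)$ and $\mathcal B=\mathcal O(\sum b_iP_i)$. Near $f$ the space $\mathcal N$ is smooth of relative dimension $n$ over $N_g(\mu)$. Its components have dimension at least
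$$
(3g-3+k+n)+(p+1-g)+(q+1-g)=e+n,
$$
which gives a). At a regular point $\mathcal N$ is smooth, and the smoothing parameters of the nodes are part of a coordinate system. This gives b).

c) Let $f$ be a general point of a component $Z$. A tangent vector of $Z$ at $f$ lifts locally to vector fields on the universal curve which are tangent to the marked sections. Let $\dot x,\dot y$ be the derivatives along such a lift. The differential
$$
\theta:=\dot x\,dy-\dot y\,dx
$$
on $C$ does not depend on the lift. It is a section of $L:=\omega_C(\sum(a_i+b_i+1)P_i)$, and $h^0(L)=e$.

If $\theta=0$, then differentiating $F_f(x,y)=0$ shows that $\dot F_f(x,y)=0$. By the degree bounds $\dot F_f$ is then a constant multiple of $F_f$. But $f\mapsto[F_f]$ has finite fibres on $Z$, so its differential is injective at $f$. Thus the tangent space injects into $H^0(L)$, and by a) it is all of $H^0(L)$. Every $\theta$ vanishes at a common zero of $dx$ and $dy$ outside the $P_i$. Since $\deg L\ge2g$, the bundle $L$ has no base point, and so there is no such zero.
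\end{proof}

\section{Smoothing at infinity}\label{Smoothing}

Let $f:C\to\PP^1\times\PP^1$ be a stable map. A point or a component of $C$ is called {\it finite} if it is not mapped into $D$. Otherwise it lies {\it at infinity}. Let $C_x$ be the union of the components at infinity and those on which $x$ is constant, and define $C_y$ likewise.

\begin{Definition}
We call $f$ {\it admissible} if the following conditions hold.

\noindent
(i) No finite component is contracted. On a component where both $x$ and $y$ are non-constant, $dx$ and $dy$ have no finite common zero.

\noindent
(ii) At every finite node the two branches are immersed with distinct tangents.

\noindent
(iii) $C_x$ and $C_y$ are disjoint unions of trees of smooth rational curves.
\end{Definition}

Let $Q$ be a finite smooth point of $C$ with local coordinate $z$. The {\it Schiffer variation} at $Q$ reglues a small disc around $Q$ by $z\mapsto z+\varepsilon/z$. The bundles $A,B$ are trivialized near $Q$ by the equation of $\infty$, so they extend to this deformation. The obstruction to extending $x,y$ is the class of the cocycle $(z^{-1}dx/dz,\,z^{-1}dy/dz)$.

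\begin{Lemma}\label{Span}
If $f$ is admissible, these classes span $H^1(A)\oplus H^1(B)$. In particular admissible points of $N_g(\mu)$ are regular.
\end{Lemma}

\begin{proof}
By Serre duality a linear form vanishing on all the classes is given by sections $\alpha\in H^0(\omega_C\otimes A^{-1})$ and $\beta\in H^0(\omega_C\otimes B^{-1})$ with
$$
\alpha\,dx+\beta\,dy=0\quad\text{on every finite component}.\leqno(2)
$$
At a finite node the vectors $(\operatorname{Res}\alpha,\operatorname{Res}\beta)$ of the two branches are opposite. By (2) each of them annihilates the tangent vector of its branch. So they vanish by (ii), and $\alpha,\beta$ have no poles at finite points.

Consider a component on which $x$ and $y$ are non-constant. By (i) the function $\rho:=\alpha/dy=-\beta/dx$ on its normalization has no finite pole. At a point at infinity where $x,y$ have pole orders $a,b$, the differentials $\alpha,\beta$ have orders at least $a-1$ and $b-1$. Hence $\rho$ has order at least $a+b>0$ there. Such a point exists, so $\rho=0$.

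On a finite component where $y$ is constant, (2) gives $\alpha=0$ directly. Thus $\alpha$ vanishes outside $C_x$, and it is an element of
$$
H^0(C_x,\omega_{C_x}\otimes A^{-1})=H^1(C_x,A)^*.
$$
This space is zero because $A$ is globally generated and $H^1(\mathcal O_{C_x})=0$ by (iii). In the same way $\beta=0$.
\end{proof}

\begin{Proposition}\label{Keep}
Let $Z$ be a component of $V_g(\mu)$, and let $f\in\overline Z$ be admissible with exactly one finite node. Then $f$ is a limit of regular points of $N_g(\mu)$ which lie in $\overline Z$ and in which this node persists while all other nodes are smoothed.
\end{Proposition}

\begin{proof}
Choose a family $\mathcal C$ of stable maps over a disc with coordinate $t$, such that the central fibre is $f$ and the other fibres lie in $Z$ and on no other component of $M_g(\mu)$. On $\mathcal C$ we have the Cartier divisors $x^*(\infty)$ and $y^*(\infty)$.

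By Lemma \ref{Span} there are finite smooth points $Q_1,\dots,Q_n$ whose Schiffer classes span $H^1(A)\oplus H^1(B)$. Near $Q_l$ the family is a product, and we reglue it there with a parameter $\varepsilon_l$. Near the finite node it has an equation $zw=\tau(t)$, which we replace by $zw=\sigma$ with a new parameter $\sigma$. We obtain a family of pointed curves over a polydisc $S$ with coordinates $(t,\sigma,\varepsilon_1,\dots,\varepsilon_n)$. It restricts to $\mathcal C$ for $\sigma=\tau(t)$, $\varepsilon=0$. Nothing has been changed near the supports of $x^*(\infty)$ and $y^*(\infty)$. So these divisors define line bundles $\mathcal A,\mathcal B$ with canonical sections on the new family.

Form the space $\mathcal N$ of (1). At the point given by $f$ the derivatives of its equations with respect to the $\varepsilon_l$ have maximal rank. After shrinking, $\mathcal N$ is therefore a connected manifold on which $t,\sigma$ are part of a coordinate system. The sections parametrized by $\mathcal N$ have no zeros in common with the canonical sections, since this is so at $f$. Their quotients therefore define a family of stable maps over $\mathcal N$. Its members lie in $N_g(\mu)$ for $t\ne0$ and in $M_g(\mu)$ for $t\sigma\ne0$.

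The manifold $\{t\sigma\ne0\}$ is connected, so it is mapped into one component of $M_g(\mu)$. It contains the fibres of $\mathcal C$ for small $t\neq0$. Hence all of $\mathcal N$ is mapped into $\overline Z$. The points with $\sigma=0$, $t\ne0$ have just the one node. They are regular, because the rank condition is open and the $\varepsilon_l$ give locally trivial deformations.
\end{proof}

\section{Double points of rational pairs}\label{Rational}

For fixed points $P_i\in\PP^1$ the functions $x$ and $y$ range over open subsets of the vector spaces $H^0(A)\cong H^0(\mathcal O(p))$ and $H^0(B)\cong H^0(\mathcal O(q))$. Hence $M_0(\mu)$ is irreducible. It is dense in $N_0(\mu)$, since in genus 0 we have $H^1(A)=H^1(B)=0$ and every point is regular. Set
$$
w_i:=y^{a_i/d_i}x^{-b_i/d_i}\qquad(i=1,\dots,k).
$$

\begin{Proposition}\label{General}
Let $p,q>0$. There is a dense open set $U\subset M_0(\mu)$ with the following properties.

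\noindent
a) For $f\in U$ neither $x$ nor $y$ vanishes at a point $P_i$. The function $w_i$ is a unit at $P_i$ with non-zero derivative, and $w_i(P_j)\ne w_i(P_i)$ for $j\ne i$.

\noindent
b) Every $f\in U$ is simple and immersed. Its image has $\delta(\mu)$ nodes in $\Aff^2$ and no other singularities there.

\noindent
c) The monodromy group of these nodes over $U$ is the full symmetric group.
\end{Proposition}

\begin{proof}
We repeatedly use that a subscheme of length at most $n+1$ of $\PP^1$ imposes independent conditions on $H^0(\mathcal O(n))$. In particular we can vary independently the first two Laurent coefficients of $x$ at $P_i$, or its leading coefficients at $P_i$ and $P_j$. The same holds for $y$, and a) follows.

By symmetry let $p\le q$. If $p=1$, then $f$ is an embedding. Let $p\ge2$, and fix the $P_i$ and a general $x$. By counting conditions, all finite branch values of $x$ are simple. The monodromy group of $x$ is transitive and generated by transpositions, so it is $S_p$. Therefore
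$$
\Gamma:=\{(s,t)\mid s\ne t,\ s,t\notin\{P_1,\dots,P_k\},\ x(s)=x(t)\}
$$
is a smooth irreducible curve. The functions $y(s)-y(t)$ with $y\in H^0(B)$ have no common zero on $\Gamma$. By Bertini's theorem a general one has only simple zeros. This means that $f$ is simple and that its branches cross transversally in $\Aff^2$. The triples of distinct points in a fibre of $x$ depend on one parameter and impose two conditions on $y$, so there are no triple points. By Proposition \ref{Local}c) a general $f$ is immersed.

If $p=q=2$, there is at most one node, since two distinct pencils have at most one common divisor. If $q\ge3$, the functions $y(s)-y(t)$ map the quotient of $\Gamma$ by $(s,t)\mapsto(t,s)$ injectively into a projective space. The nodes correspond to the points of a general hyperplane section of this irreducible curve. Their monodromy group is the full symmetric group ([ACGH], Chapter III, \S1), which proves c).

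It remains to count the nodes. The image has arithmetic genus $(p-1)(q-1)$. By a) the points $P_i$ with $a_ib_i=0$ map to smooth points of it. The others give branches at $(\infty,\infty)$, and by a) two of these have intersection number $\min(a_ib_j,a_jb_i)$. Parametrize such a branch by $1/x=z^{a_i}$, $1/y=\psi(z)$. By a) both $z^{b_i}$ and $z^{b_i+1}$ occur in $\psi$. Summing over the $a_i$-th roots of unity $\zeta\ne1$, we find that twice the singularity degree of the branch is
$$
\sum_\zeta\big(\operatorname{ord}(\psi(z)-\psi(\zeta z))-1\big)=(a_i-d_i)(b_i-1)+(d_i-1)b_i=(a_i-1)(b_i-1)+d_i-1.
$$
The points with $a_ib_i=0$ contribute nothing to the two sums in $\delta(\mu)$. So the genus formula gives $\delta(\mu)$ nodes.
\end{proof}

\section{Degeneration to a curve with one node}\label{Node}

Let $Z$ be a component of $V_g(\mu)$. Choose the weights $u,v$ so that the monomials $X^iY^j$ with $i\le q$, $j\le p$ have distinct weighted degrees. Let $\Pi$ be the projective space of the polynomials in these monomials which have weighted degree at most $h(\mu)$. Those of smaller weighted degree form a hyperplane $\Pi'$. By Lemma \ref{Weight} we have a morphism $\overline Z\to\Pi$, $f\mapsto[F_f]$. Its image has dimension $e$.

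For $f\in\overline Z$ let $C_1,\dots,C_c$ be the normalizations of the non-contracted finite components. Marked at its points over $D$, the curve $C_j$ carries a pair of some type $\mu_j$ and genus $g_j$. We denote the corresponding numbers by $p_j,q_j,k_j,e_j$. Then
$$
d_\infty:=p+q-\sum(p_j+q_j)
$$
is the total degree of the components at infinity over the two lines of $D$. The connected components of $f^{-1}(D)$ will be called {\it clusters}.

\begin{Lemma}\label{Count}
If $[F_f]\in\Pi'$, then $\sum e_j\le e-1$. If equality holds, then there are no finite nodes, every cluster is a marked point or a tree of smooth rational curves, and $d_\infty\le1$.
\end{Lemma}

\begin{proof}
Write $f$ as the limit of a one-parameter family in $Z$. A small neighbourhood of a cluster cuts out on the nearby fibres a bordered surface, on whose boundary $x$ and $y$ are uniformly bounded. If it contained no marked point, they would be uniformly bounded on all of it by the maximum principle, which is absurd. So every cluster contains a marked point, and the number $r$ of clusters is at most $k$.

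Let $g_\infty$ be the sum of the arithmetic genera of the clusters which are curves. The formula for the genus of a nodal curve gives
$$
g-1=\sum_j(g_j+k_j-1)-r+g_\infty+\nu.
$$
Here each finite node between non-contracted branches contributes 1 to $\nu$. Each maximal connected subcurve contracted to a point of $\Aff^2$, of genus $g'$ and with $n'$ points of attachment, contributes $g'+n'-1$. This number is positive by stability, as the subcurve has no marked points. It follows that
$$
\sum e_j=e-d_\infty-(k-r)-g_\infty-\nu.\leqno(3)
$$
All assertions follow from (3) once we know that $d_\infty+(k-r)\ge1$.

Assume that $d_\infty=0$ and $r=k$. Then each cluster is mapped to a point and contains exactly one $P_i$. Choose $\lambda\in\CC$ different from the value of $x$ there, and apply the argument principle to $x-\lambda$ on the bordered surfaces above. It shows that $a_i$ is the sum of the pole orders of $x$ at the points of the $C_j$ which lie in the cluster. The same holds for $b_i$ and $y$. Since $\max(ub,va)$ is subadditive in $(a,b)$, we get $\sum h(\mu_j)\ge h(\mu)$. By Lemma \ref{Weight} the left side is the weighted degree of $F_f$. This contradicts $[F_f]\in\Pi'$.
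\end{proof}

By a {\it crossing} of a pair we mean two distinct finite points with the same image, at which the branches are immersed with distinct tangents. Identifying the two points turns a pair of genus $g-1$ into a point of $N_g(\mu)$. A crossing extends uniquely to every small deformation of the pair.

\begin{Proposition}\label{OneNode}
Let $g\ge1$ and let $Z$ be a component of $V_g(\mu)$. Then $\overline Z$ contains a map obtained from a simple immersed pair of type $\mu$ and genus $g-1$ by identifying the points of a crossing.
\end{Proposition}

\begin{proof}
We use induction on $e$, for all types at once.

The image of $\overline Z$ meets $\Pi'$ in dimension $e-1$. Choose an irreducible family $T$ of members of $\overline Z$ which dominates a component of this intersection. After shrinking $T$ and passing to a finite cover, we may label the $C_j$, the clusters and their special points. We may also assume that all types and genera are constant, including those of the normalized images of the $C_j$.

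The normalized image of $C_j$ carries a simple pair. Its number $e'_j$ satisfies $e_j'\le e_j$, with strict inequality unless $C_j$ is itself simple. These images determine $[F_f]$. Thus Proposition \ref{Local}c) and Lemma \ref{Count} give
$$
e-1\le\sum e'_j\le\sum e_j\le e-1.
$$
Hence equality holds in Lemma \ref{Count}, all $C_j$ are simple, and $T$ dominates a product $\prod Z_j$ of components $Z_j$ of $V_{g_j}(\mu_j)$.

The members of $T$ are glued from the $C_j$ and from pointed stable maps of genus 0 into $D$. Take the closure of the image of $T$ in the product of the spaces of stable maps of all these pieces. By properness it surjects onto $\prod\overline Z_j$, and gluing sends it into $\overline Z$. We obtain:

\medskip\noindent
(4) {\it For any $f_j\in\overline Z_j\cap N_{g_j}(\mu_j)$, $j=1,\dots,c$, there is an $f\in\overline Z$ which is glued from the $f_j$ and from rational trees at infinity. The pattern of the gluing and the number $d_\infty\le1$ are the same as for $T$.}
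\medskip

We shall choose one $f_j$ with a single node, and the other $f_l$ general in $Z_l$. The latter are simple and immersed. If $x$ or $y$ is constant on one of them, it is a line and has only one point at infinity. Since $Z_l$ is invariant under translations of $\Aff^2$, the image of $f_l$ occurs in $f_*[C]$ with multiplicity 1. We claim that $f_j$ can be chosen so that

\medskip\noindent
(5) {\it $f$ is admissible, its finite node does not disconnect $C$, and $f_*[C]$ has a component of multiplicity 1.}
\medskip

There are two cases.

\noindent
(i) Some $g_j$ is positive. As $e_j<e$, the induction hypothesis provides an irreducible one-nodal $f_j$, and (5) holds.

\noindent
(ii) All $g_j$ are zero. Since $g\ge1$, the graph of the gluing contains a cycle. It enters and leaves some $C_j$ at two distinct points $Q,Q'$ at infinity. So $C_j$ is not a line, and $p_j,q_j>0$. Let $\mu'$ consist of the entry of $\mu_j$ at $Q$, and $\mu''$ of the other entries.

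We can arrange that $\mu''$ either has only one entry, or prescribes poles for both $x$ and $y$. Indeed, suppose that $k_j\ge3$ and that, say, $x$ has its only pole at $Q$. After interchanging $Q$ and $Q'$ the type $\mu''$ contains this pole of $x$ and a third point, which is a pole of $y$.

Take general rational pairs of types $\mu'$ and $\mu''$, translate one of them, and join them at general finite points. This gives an $f_j\in N_0(\mu_j)$. It lies in $\overline Z_j$, because $N_0(\mu_j)$ is irreducible. Neither $x$ nor $y$ is constant on both pieces, so the tangents at the node are distinct. A piece on which both functions are non-constant is simple and immersed by Proposition \ref{General}. A piece on which $x$ is constant has only one point at infinity, and the other piece does not belong to $C_x$. So it creates no cycle in $C_x$, and the same applies to $C_y$. Hence $f$ is admissible. The new node lies on the chosen cycle and does not disconnect $C$.

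The last condition in (5) could fail only if $c=1$ and both pieces are covers of lines. In that case $Q$ and $Q'$ are attached to the same cluster. They map to different lines of $D$, and neither maps to $(\infty,\infty)$. So the cluster covers both lines, contrary to $d_\infty\le1$. This proves (5).

Now Proposition \ref{Keep} yields a regular point $f'\in N_g(\mu)\cap\overline Z$ close to $f$ with exactly one node. By (5) its curve is irreducible, its normalization is a simple pair, and the node comes from a crossing. By Proposition \ref{Local}b) a whole neighbourhood of $f'$ in $N_g(\mu)$ lies in $\overline Z$. We may therefore deform the normalization together with its crossing, and by Proposition \ref{Local}c) we can make it immersed.
\end{proof}

\section{Irreducibility of the space of simple pairs}\label{Irred}

Let $p,q>0$ and $0\le g\le\delta(\mu)$. Let $R_g\subset N_g(\mu)$ be the set of maps obtained from a member of $U$ by identifying the points of $g$ of its crossings. It is irreducible by Proposition \ref{General}c), and its points are regular by Lemma \ref{Span}. So $R_g$ lies in the closure of one component of $M_g(\mu)$ and meets the closure of no other. The members of $R_g$ are birational onto their images. Hence this component contains simple pairs, and these form a component $Z_g$ of $V_g(\mu)$.

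\begin{Theorem}\label{Main}
Let $\mu$ be any type with $p,q>0$. For $0\le g\le\delta(\mu)$ the space $V_g(\mu)$ is irreducible of dimension $p+q+k+g-1$. For $g>\delta(\mu)$ it is empty.
\end{Theorem}

\begin{proof}
We use induction on $g$. The case $g=0$ is contained in Section \ref{Rational}. Let $g\ge1$ and let $Z$ be a component of $V_g(\mu)$. By Proposition \ref{OneNode} the space $V_{g-1}(\mu)$ is non-empty, so $g-1\le\delta(\mu)$ and $V_{g-1}(\mu)=Z_{g-1}$.

Let $T$ be the variety of immersed members of $V_{g-1}(\mu)$ with a chosen crossing. It is \'etale over $V_{g-1}(\mu)$. Identifying the points of the crossing gives a morphism $\iota$ from $T$ to the regular points of $N_g(\mu)$. By Proposition \ref{Local}b) the set $\iota^{-1}(\overline Z)$ is open and closed in $T$, and by Proposition \ref{OneNode} it is non-empty. Its image is therefore dense in $V_{g-1}(\mu)$. So there is a sequence $(f_n,\{s_n,t_n\})$ in $\iota^{-1}(\overline Z)$ such that $f_n$ converges to a map $f\in R_{g-1}$. We may assume that $s_n$ and $t_n$ converge to points $s,t$ on the curve of $f$. Then $f(s)=f(t)$.

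Suppose that $s=P_i$. Then $t=P_j$ for some $j$. Near each marked section of the universal curve, $w_i$ is a unit times an integral power of the equation of the section. From $w_i(s_n)=w_i(t_n)$ we therefore get $w_i(P_i)=w_i(P_j)$, and $i=j$ by Proposition \ref{General}a). But $w_i$ has non-zero derivative at $P_i$, so it is injective on a fixed disc around $P_i$ in all nearby fibres. This contradicts $s_n\ne t_n$.

Hence $s$ and $t$ are finite. Near any finite point, including the nodes, $f$ is an embedding, and so are the nearby maps. Thus $s\ne t$. By Proposition \ref{General}b) these points form one of the $\delta(\mu)-(g-1)$ remaining crossings of $f$. In particular $g\le\delta(\mu)$. The maps $\iota(f_n,\{s_n,t_n\})$ converge to a point of $R_g$, which lies in $\overline Z$. It follows that $Z=Z_g$.
\end{proof}

\section{Weierstra\ss\ points with two prescribed non-gaps}\label{OnePole}

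Now let $k=1$ and $1\le p\le q$. A point of $M_g(p,q)$ is a pointed curve $(C,P)$ together with two functions realizing $p$ and $q$ as non-gaps at $P$. We have
$$
\delta(p,q)=\frac12\big((p-1)(q-1)+1-\gcd(p,q)\big).
$$

\begin{Corollary}\label{Locus}
The pointed curves $(C,P)$ of genus $g$ for which $p,q$ are non-gaps and $H^0(qP)$ generates $\CC(C)$ form an irreducible family if $g\le\delta(p,q)$. Otherwise there are none.
\end{Corollary}

\begin{proof}
By the theorem of the primitive element these are exactly the pointed curves underlying the members of $V_g(p,q)$.
\end{proof}

A pair of degree $m\ge2$ consists of a member $(C',P',x,y)$ of some $V_\gamma(p/m,q/m)$ and a cover $C\to C'$ of degree $m$ which is totally ramified over $P'$. Counted with multiplicity, the cover has
$$
b:=2g-1-m(2\gamma-1)
$$
further branch points. So these pairs depend on at most
$$
E(m,\gamma):=\frac{p+q}m+\gamma+b
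$$
parameters. The argument for the next lemma is that of Graber, Harris and Starr [GHS] and Kanev [Ka]. We include it because the point $P'$ has to stay fixed.

\begin{Lemma}\label{Covers}
Let $b\ge m-1$ and $b\equiv m-1\bmod2$, and assume that $b>2m-2$ if $\gamma>0$. Consider the covers of $C'$ of degree $m$ with monodromy group $S_m$ which are totally ramified over $P'$ and have $b$ simple branch points elsewhere. They form a non-empty connected manifold.
\end{Lemma}

\begin{proof}
Choose a wedge of $2\gamma$ loops whose complement is a disc containing all branch points. A cover is described by the monodromies $\lambda_1,\dots,\lambda_{2\gamma}$ of the loops and by transpositions $t_1,\dots,t_b$. We use the theorem of [Kl]: the braid group acts transitively on the sequences of transpositions of given length and product which generate a symmetric group. It follows that the covers with all $\lambda_i=1$ lie in one connected component. Such covers exist by the assumptions on $b$.

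Suppose that some $\lambda_i\ne1$. Since $b>2m-2$, some orbit $O$ of $\langle t_1,\dots,t_b\rangle$ carries more than $2|O|-2$ of the transpositions. A permutation of $O$ with $n$ cycles has transitive factorizations into $|O|+n-2$ transpositions, and into any larger number of the same parity. By [Kl] we can therefore arrange that $t_1=t_2$ and that $t_3,\dots,t_b$ generate the same group as before.

Enclose the first two branch points in a small disc. Its boundary has trivial monodromy, so it can be carried along any path avoiding the other branch points without changing the rest of the cover. The rest still has monodromy group $S_m$. Hence we can bring the disc next to the $i$-th loop with any prescribed transposition at its two points. Pushing one of the points across the loop multiplies $\lambda_i$ by a transposition of our choice and leaves the other $\lambda_j$ unchanged. We choose it so that the number of cycles of $\lambda_i$ increases. After finitely many steps all $\lambda_i$ are trivial.
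\end{proof}

\begin{Theorem}\label{Components}
The irreducible components of $M_g(p,q)$ are the following.

\noindent
a) If $g\le\delta(p,q)$, one component of dimension $p+q+g$ whose general member is simple.

\noindent
b) One component of dimension $E(m,\gamma)$ for every common divisor $m\ge2$ of $p,q$ and every $\gamma$ with $0\le\gamma\le\delta(p/m,q/m)$ and
$$
g\ge(2m-1)\gamma+(m-1)\Big(\frac{p+q}m-1\Big).\leqno(6)
$$
Its general member has degree $m$, and the field $\CC(x,y)$ has genus $\gamma$.
\end{Theorem}

\begin{proof}
The components containing simple pairs are given by Theorem \ref{Main}. Condition (6) is equivalent to $E(m,\gamma)\ge p+q+g$. It implies $b\ge(m-1)(p+q)/m$. Here $(p+q)/m\ge2$, and $(p+q)/m\ge4$ if $\gamma>0$. So Lemma \ref{Covers} applies. Together with Theorem \ref{Main} it shows that the covers described there, over all members of $V_\gamma(p/m,q/m)$, form an irreducible family $H_{m,\gamma}$ of dimension $E(m,\gamma)$.

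Let $Z$ be a component whose general member has degree $m\ge2$ and an image of genus $\gamma$. Then $\gamma\le\delta(p/m,q/m)$ by Theorem \ref{Main}, and (6) holds by Proposition \ref{Local}a). A general $f\in Z$ lies on no other component, so all its small deformations lie in $Z$ and have degree $m$. We can deform the base of the cover and separate its finite branch points. Therefore $f$ is simply branched outside $P'$, and $\dim Z=E(m,\gamma)$.

Suppose that the cover factors as $C\to C''\to C'$, where the second map has degree $n$ with $1<n<m$. Simple branching forces $C''\to C'$ to be unramified outside $P'$. By Proposition \ref{Local}a) the pair on $C''$ moves in a family of dimension at least
$$
\frac{n(p+q)}m+g(C'')>\frac{p+q}m+\gamma.
$$
A nearby pair of degree $n$ has an image of genus at least $\gamma$, by semicontinuity of the geometric genus. By the Hurwitz formula this genus is $\gamma$ and there is no finite branch point. Such pairs depend on only $(p+q)/m+\gamma$ parameters. So there are nearby pairs of degree less than $n$. Transporting the cover $C\to C''$ to them gives deformations of $f$ of degree less than $m$, a contradiction. Hence the monodromy group is primitive. It contains a transposition, so it is $S_m$, and $H_{m,\gamma}$ is dense in $Z$.

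Conversely let $m,\gamma$ be as in b), and let $Z$ be a component containing $H_{m,\gamma}$. The non-simple members of the component in a) form a set of dimension less than $p+q+g$, so $Z$ is not that component. Thus some $H_{m',\gamma'}$ is dense in $Z$, with $2\le m'\le m$.

Write a member $f$ of $H_{m,\gamma}$ as a limit of members of $H_{m',\gamma'}$. For each of these, the closure of the off-diagonal part of $C\times_{C'}C$ is a divisor on $C\times C$ of degree $m'-1$ over either factor. Its sum with the diagonal is contained in the divisor $x(s)=x(t)$. In the limit the latter contains the diagonal only once, so the limit of our divisors does not contain the diagonal. It is supported on $f(s)=f(t)$. As the monodromy group of $f$ is $S_m$, the only curve in this set besides the diagonal is irreducible of degree $m-1$. Hence $m'=m$.

Now $\gamma'\ge\gamma$ by semicontinuity. On the other hand $E(m,\gamma')\ge E(m,\gamma)$, and $E$ is strictly decreasing in its second argument. So $\gamma'=\gamma$, and $H_{m,\gamma}$ is dense in $Z$.
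\end{proof}

\begin{Example}
For $(p,q)=(4,6)$ we have $\delta(4,6)=7$ and $\delta(2,3)=1$, and (6) reads $g\ge3\gamma+4$. The simple pairs give a component for $g\le7$, the hyperelliptic pairs of degree 2 for $g\ge4$, and the double covers of elliptic curves for $g\ge7$. Thus $M_g(4,6)$ is irreducible for $g\le3$, has three components for $g=7$, and has two components for all other $g$.
\end{Example}

\begin{Remark}
Theorem \ref{Components} is a statement about pointed curves together with the two functions. If one forgets the functions, the image of one component may lie in the closure of the image of another. We have not determined these inclusions.
\end{Remark}

\begin{thebibliography}{ACGH}

\bibitem[A]{A} E.~Arbarello, Weierstrass points and moduli of curves. Compositio Math.\ 29 (1974).

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, Geometry of Algebraic Curves I. Springer 1985.

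\bibitem[CH]{CH} L.~Caporaso and J.~Harris, Counting plane curves of any genus. Invent.\ Math.\ 131 (1998).

\bibitem[CHT]{CHT} K.~Christ, X.~He and I.~Tyomkin, Degeneration of curves on some polarized toric surfaces. J.~Reine Angew.\ Math.\ 787 (2022).

\bibitem[Co]{Co} M.~Coppens, Weierstrass points with two prescribed non-gaps. Pacific J.~Math.\ 131 (1988).

\bibitem[FP]{FP} W.~Fulton and R.~Pandharipande, Notes on stable maps and quantum cohomology. Proc.\ Sympos.\ Pure Math.\ 62, Part 2 (1997).

\bibitem[GHS]{GHS} T.~Graber, J.~Harris and J.~Starr, A note on Hurwitz schemes of covers of a positive genus curve. arXiv:math/0205056.

\bibitem[Ha]{Ha} J.~Harris, On the Severi problem. Invent.\ Math.\ 84 (1986).

\bibitem[Ka]{Ka} V.~Kanev, Irreducibility of Hurwitz spaces. arXiv:math/0509154.

\bibitem[Kl]{Kl} P.~Kluitmann, Hurwitz action and finite quotients of braid groups. Contemp.\ Math.\ 78 (1988).

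\bibitem[LT]{LT} L.~Lang and I.~Tyomkin, A note on the Severi problem for toric surfaces. Math.\ Ann.\ 385 (2023).

\bibitem[Na]{Na} S.~M.~Natanzon, Topology of 2-dimensional coverings and meromorphic functions on real and complex algebraic curves. Selecta Math.\ Soviet.\ 12 (1993).

\bibitem[Sh]{Sh} V.~Shevchishin, On the local Severi problem. Int.\ Math.\ Res.\ Not.\ (2004).

\bibitem[Ty]{Ty} I.~Tyomkin, On Severi varieties on Hirzebruch surfaces. Int.\ Math.\ Res.\ Not.\ (2007).

\bibitem[Va]{Va} R.~Vakil, Counting curves on rational surfaces. Manuscripta Math.\ 102 (2000).

\bibitem[Za]{Za} A.~Zahariuc, The irreducibility of the generalized Severi varieties. Proc.\ London Math.\ Soc.\ 119 (2019).

\end{thebibliography}

\end{document}
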